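# Eventual categoricity fails for accessible categories and for $L_{\kappa,\kappa}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa$ be strongly compact. We show that every class of cardinals $\lambda$ defined by a $\Pi_2$ condition on $H(\lambda^+)$ is, above $\kappa$, the categoricity spectrum of a stable $\kappa$-AEC with amalgamation, axiomatized by a complete $L_{\kappa,\kappa}$-theory. For example, categoricity can hold exactly at the successor cardinals, or exactly at the limit cardinals. At sufficiently closed cardinals, these are all the categoricity spectra of accessible categories. We also refute eventual categoricity for accessible categories in ZFC, and answer Beke and Rosický's question on gaps in internal sizes.

## 1. Introduction

An object of a category has *internal size* $\lambda$ if $\lambda^+$ is the least regular $\theta$ for which it is $\theta$-presentable. A category is *categorical in internal size* $\lambda$ if it has exactly one such object up to isomorphism. For a theory, *categorical in power* $\lambda$ refers to the cardinality of models.

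Boney, Grossberg, Lieberman, Rosický and Vasey [BGLRV] introduced $\mu$-abstract elementary classes ($\mu$-AECs). They proved that these are, up to equivalence, the accessible categories whose morphisms are monomorphisms. Three problems test whether classification theory extends to this setting.

1. Is a large accessible category that is categorical in a high enough internal size categorical on a tail of internal sizes? This is [BGLRV, Question 6.2], left open in [LRV1, LRV2].
2. Does every large accessible category have objects of all sufficiently large internal sizes? This is due to Beke and Rosický [BR].
3. What are the categoricity spectra of complete $L_{\kappa,\kappa}$-theories, for $\kappa$ strongly compact? Resolving this is a stated aim of Shelah [Sh2].

### Previous results

The positive results concern classes with directed colimits. Makkai and Shelah [MS] transferred categoricity from a large successor cardinal for $L_{\kappa,\omega}$, with $\kappa$ strongly compact. Shelah and Vasey [SV] proved eventual categoricity for this logic, and for all AECs assuming a proper class of strongly compact cardinals. ZFC proofs for AECs are presented in the preprints [E] and [O]. Under the singular cardinal hypothesis (SCH), [E] also announces the result for accessible categories with directed colimits. We use none of these results.

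The known negative results concern power, and arise from countable cofinality. Under $V=L$, Shelah [Sh2, §0] gave $L_{\omega_1,\omega_1}$-sentences with complicated spectra among the cardinals of cofinality $\omega$. Lieberman, Rosický and Vasey [LRV1] showed that Hilbert spaces violate eventual categoricity in power, although they are categorical in all large internal sizes. On Problem 2, they proved that under SCH a large accessible category has objects of all internal sizes of high enough cofinality [LRV2].

This suggests that eventual categoricity might hold once one uses internal sizes, or discards cardinals with bad arithmetic. We show that it fails even when one does both.

### New results

For regular $\mu$, call a cardinal $\lambda>\mu$ **$\mu$-good** if $\operatorname{cf}\lambda\ge\mu$ and $\chi^{<\mu}<\lambda$ for all $\chi<\lambda$. Then $\lambda^{<\mu}=\lambda$. Examples are $(2^\chi)^+$ and $(2^\chi)^{++}$ for $\chi\geq\mu$, and the strong limit cardinals above $\mu$ of cofinality at least $\mu$. A statement holds for **almost all** $\lambda$ if, for some $\mu$, it holds for all $\mu$-good $\lambda$.

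A class $C$ of infinite cardinals is a **$\Pi_2$-spectrum with parameter $a$** if there is a bounded formula $\delta$ of set theory such that, whenever $a\in H(\lambda^+)$,
$$\lambda\in C\iff (H(\lambda^+),\in)\models\forall u\,\exists v\ \delta(u,v,\lambda,a).$$

**Theorem A.** *Let $\kappa$ be strongly compact, and let $C$ be a $\Pi_2$-spectrum with parameter in $H(\kappa)$. There is a complete $L_{\kappa,\kappa}$-theory $T$, in a finitary relational vocabulary of size less than $\kappa$, with the following properties. Here $\mathcal K$ is its category of models and $L_{\kappa,\kappa}$-elementary embeddings.*

1. *$\mathcal K$ is a $\kappa$-AEC with Löwenheim–Skolem number $\kappa$, amalgamation, joint embedding and no maximal models. It is stable: there are at most $|M|$ Galois types of elements over any model $M$.*
2. *For every $\lambda>\kappa$, $\mathcal K$ has an object of internal size $\lambda$. It is categorical in internal size $\lambda$ if and only if $\lambda\in C$.*
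3. *For every $\kappa$-good $\lambda$, $T$ has a model of power $\lambda$. It is categorical in power $\lambda$ if and only if $\lambda\in C$.*

**Corollary.** *In Theorem A, $C$ can be the successor cardinals, the limit cardinals, the regular cardinals, the singular cardinals, or $\{\aleph_\alpha:\alpha\text{ even}\}$. So both upward and downward categoricity transfer fail for complete $L_{\kappa,\kappa}$-theories, even between $\mu$-good successor cardinals with $\mu$ arbitrarily large.*

*Proof.* Over $H(\lambda^+)$, "$\lambda$ is a successor" and "$\lambda$ is singular" are $\Sigma_1$, so they and their negations are $\Pi_2$. The statement "$w$ is the set of infinite cardinals below $\lambda$" is a conjunction of a $\Sigma_1$ and a $\Pi_1$ statement. Hence "every such $w$ has even order type" is $\Pi_2$. ∎

The definability condition is optimal.

**Theorem B.** *Assume there is a strongly compact cardinal. For a class $C$ of cardinals, the following are equivalent.*

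1. *There is an accessible category that, for almost all $\lambda$, is categorical in internal size $\lambda$ exactly when $\lambda\in C$.*
2. *There is an $L_{\infty,\infty}$-sentence that, for almost all $\lambda$, is categorical in power $\lambda$ exactly when $\lambda\in C$.*
3. *$C$ agrees with a $\Pi_2$-spectrum at almost all $\lambda$.*

Problems 1 and 2, as posed, need no large cardinals.

**Theorem C (ZFC).**

1. *The $\aleph_1$-saturated random graphs, with embeddings, form a large $\aleph_1$-AEC with no object of internal size $\lambda$ for any uncountable strong limit $\lambda$ of cofinality $\omega$.*
2. *There is an $\aleph_1$-AEC with amalgamation, joint embedding, no maximal models and upper bounds for all chains, which is categorical in a proper class of internal sizes and non-categorical in a proper class of internal sizes.*
3. *There is an $\aleph_1$-AEC whose internal sizes are exactly the infinite $\lambda$ with $\lambda^{\aleph_0}=\lambda$.*

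### Method

We first rewrite "$\lambda\in C$" as "every structure of size $\lambda$ in a class $\mathcal A$ has an expansion in a class $\mathcal B$". We then linearize this problem. A model of $T$ is a system of torsors, and its only invariant besides size is an obstruction to expanding finitely many members of $\mathcal A$. A vanishing lemma for $\lim^1$ shows that there are no other invariants.

The use of torsors to control categoricity is in the tradition of Hart and Shelah [HS]. Trivializing cocycles by means of strong compactness is also a known idea; compare [BL].

## 2. Two lemmas on inverse limits

Let $k=\mathbb F_2$, and let $k[S]$ be the vector space with basis $S$. Maps of sets are extended linearly. In an inverse system $(S_i)_{i\in I}$, we write $x|i$ for the image of $x$ at level $i$.

**Lemma 2.1.** *Let $I$ be an $\aleph_1$-directed poset, $(S_i)$ an inverse system of sets, and $(S_i')$ a subsystem. Suppose that $y_i\in k[S_i]$ and*
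$$y_i+y_j|i\in k[S'_i]\qquad(i\le j).$$
*Then there is $y\in k[\lim S_i]$ with $y_i+y|i\in k[S_i']$ for all $i$. In particular, $\lim k[S_i]=k[\lim S_i]$.*

*Proof.* Let $N_i=\operatorname{supp}(y_i)\setminus S'_i$. For $i\le j$, each element of $N_i$ has a preimage in $\operatorname{supp}(y_j)$. That preimage lies outside $S'_j$, since $S'_j$ maps into $S_i'$. So the image of $N_j$ contains $N_i$, and $|N_i|\le|N_j|$.

Since $I$ is $\aleph_1$-directed, these integers are bounded. Let the maximum be attained at $i_0$. For $i_0\le i\le j$, restriction is then a bijection $N_j\to N_i$. So the sets $N_i$, for $i\ge i_0$, form finitely many threads, and these extend uniquely to all of $I$. Let $y$ be their sum.

The conclusion holds for $i\ge i_0$. For any other $i$, restrict from some $j\ge i,i_0$.

Taking $S'_i=\emptyset$ shows that $k[\lim S_i]\to\lim k[S_i]$ is onto. It is injective because finitely many distinct threads are pairwise distinct at some level. ∎

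**Lemma 2.2.** *Suppose the poset $I$ carries a countably complete ultrafilter $U$ containing every set $\{j:j\ge i\}$. Let $(S_i)$ be an inverse system of sets, and let $c_{ij}\in k[S_i]$, for $i\le j$, satisfy*
$$c_{il}=c_{ij}+c_{jl}|i\qquad(i\le j\le l).$$
*Then there are $b_i\in k[S_i]$ with $c_{ij}=b_i+b_j|i$ for all $i\le j$.*

*Proof.* The hypothesis implies that $I$ is $\aleph_1$-directed. The ultrapowers $S_i^*=S_i^I/U$ form an inverse system containing $(S_i)$ as a subsystem.

By countable completeness, a function $I\to k[S_i]$ has supports of one fixed finite size on a set in $U$. Hence $k[S_i]^I/U$ is naturally identified with $k[S_i^*]$.

Let $\beta_i\in k[S^*_i]$ be the class of $l\mapsto c_{il}$. The cocycle identity gives
$$\beta_i+\beta_j|i=c_{ij}\in k[S_i].$$
By Lemma 2.1, there is $y\in k[\lim S^*_i]$ such that $b_i:=\beta_i+y|i$ lies in $k[S_i]$ for all $i$. Then $b_i+b_j|i=c_{ij}$. ∎

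## 3. Expansion problems

Fix an infinite cardinal $\nu$. Consider finitary vocabularies of size at most $\nu$ whose symbols all have positive arity. Constants are treated as constant unary functions.

A class of structures is **local** if it is closed under isomorphism, and a structure belongs to it exactly when all its substructures of size at most $\nu$ do.

**Lemma 3.1.** *Let $C$ be a $\Pi_2$-spectrum with parameter $a\in H(\nu^+)$. There are vocabularies $\tau\subseteq\tau'$, a local class $\mathcal A$ of $\tau$-structures and a local class $\mathcal B$ of $\tau'$-structures such that, for all $\lambda\ge\nu$,*
$$\lambda\in C\iff\text{every member of $\mathcal A$ of size $\lambda$ has an expansion in }\mathcal B.$$
*Both $\tau$ and $\tau'\setminus\tau$ contain a unary function symbol.*

*Proof.* Suppose a class is defined by first-order sentences, well-foundedness of some relations, and sentences $\forall x\,\varphi(x)$ with $\varphi$ infinitary and quantifier-free. Skolemize the first-order sentences. The resulting class is local, since any failure of its axioms is witnessed in a countably generated substructure. Its reducts form the original class.

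Let $\mathcal A$ be the Skolemization of the class of structures
$$(X,E,h,\ell,u,(c_b)_{b\in\operatorname{trcl}\{a\}})$$
satisfying the following conditions:

- $E$ is well-founded and extensional.
- $\ell$ is an ordinal of $(X,E)$, and $h$ injects $X$ into $\{x:xE\ell\}$.
- For each $b$, $\forall x\,(xEc_b\leftrightarrow\bigvee_{d\in b}x=c_d)$.

The transitive collapse of $(X,E)$ sends $c_b$ to $b$, and sends $\ell$ to an ordinal $\alpha\ge|X|$. Let $\tau$ be the vocabulary of $\mathcal A$.

Let $\mathcal B$ be the Skolemization of the class of $\tau\cup\{E',j,g,m,v\}$-structures in which $E'$ is well-founded and extensional, $j$ is an isomorphism from $(X,E)$ onto a transitive part of $(X,E')$, and at least one of the following holds:

- (i) $(X,E')\models\delta(j(u),v,j(\ell),j(c_a))$.
- (ii) $mE\ell$, and $g$ injects $X$ into $\{x:xEm\}$.

Suppose $\lambda\in C$, and take a member of $\mathcal A$ of size $\lambda$. Let $N$ be its collapse, and let $\bar u$ be the image of $u$. If $\alpha>\lambda$, we can satisfy (ii) with $E'=E$ and $j=\mathrm{id}$. If $\alpha=\lambda$, choose $\bar v\in H(\lambda^+)$ with $\delta(\bar u,\bar v,\lambda,a)$. Copying the transitive set $N\cup\operatorname{trcl}\{\bar v\}$ onto $X$ gives an expansion satisfying (i).

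Conversely, suppose the expansions exist, and let $\bar u\in H(\lambda^+)$. Make $\operatorname{trcl}\{\lambda,a,\bar u\}$ into a member of $\mathcal A$, with $E={\in}$, $\ell=\lambda$ and $u=\bar u$. An expansion cannot satisfy (ii), since $\lambda$ is a cardinal. So it satisfies (i). Collapsing $E'$ gives $\bar v\in H(\lambda^+)$ with $\delta(\bar u,\bar v,\lambda,a)$, because bounded formulas are absolute for transitive sets. ∎

## 4. The construction

Throughout Sections 4–6, fix $C,\nu,\mathcal A,\mathcal B$ as in Lemma 3.1. Also fix a regular $\mu>\nu$ satisfying:

> **(H)** Every $\mu$-complete filter extends to a countably complete ultrafilter.

This holds whenever $\mu\ge\kappa$ for a strongly compact $\kappa$.

### Germs

Let $Y\subseteq X$. A *$\tau$-germ on $Y$ with values in $X$* interprets each $n$-ary relation symbol as a subset of $Y^n$, and each $n$-ary function symbol as a map $Y^n\to X$. A nonempty $r\subseteq Y$ is *closed* if it is closed under these maps. In that case the germ induces a structure on $r$. The same definitions apply to $\tau'$.

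- $P(Y,X)$ is the set of $\tau$-germs whose closed subsets of size at most $\nu$ all induce members of $\mathcal A$.
- $Q(Y,X)$ is the set of $\tau'$-germs whose $\tau$-reduct lies in $P(Y,X)$, and whose closed subsets of size at most $\nu$ all induce members of $\mathcal B$.

Let $\pi:Q(Y,X)\to P(Y,X)$ be the reduct map, and put
$$G(Y,X)=\ker\big(\pi:k[Q(Y,X)]\to k[P(Y,X)]\big).$$

By locality, $P(X,X)$ is the set of members of $\mathcal A$ with universe $X$, and $Q(X,X)$ is the set of their expansions in $\mathcal B$.

Germs can be restricted to subsets of $Y$. They can also be transported along an injection $e:X\to X'$, which gives injective maps $e_*:G(Y,X)\to G(e[Y],X')$. For $X\subseteq X'$ we have
$$G(Y,X)=G(Y,X')\cap k[Q(Y,X)].$$

An element of $k[Q(Y,X)]$ *involves* the points of $Y$ and the function values of the germs in its support. There are at most $|Y|+\nu$ such points.

**Lemma 4.1.**

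1. *$k[Q(Y,X)]=\lim_{s\in[Y]^{\le\nu}}k[Q(s,X)]$. The same holds for $k[P]$ and for $G$.*
2. *If $Y\subsetneq X$, then $\pi:Q(Y,X)\to P(Y,X)$ is onto.*
3. *If $Y_0\subseteq Y\subsetneq X$, then restriction $G(Y,X)\to G(Y_0,X)$ is onto.*

*Proof.* (1) The corresponding statements for the sets $P$ and $Q$ are immediate from the definitions. Since $[Y]^{\le\nu}$ is $\aleph_1$-directed, Lemma 2.1 gives them for $k[P]$ and $k[Q]$. Taking kernels gives the statement for $G$.

For (2) and (3), fix $*\in X\setminus Y$.

(2) Interpret the new relation symbols as empty, and the new function symbols as constantly $*$. The resulting $\tau'$-germ has no closed subsets, so it belongs to $Q(Y,X)$.

(3) Extend a germ on $Y_0$ to $Y$ by adding no tuples to its relations and giving its functions the value $*$ on all new tuples. Since $\tau$ has a unary function symbol, every closed subset of the extension lies in $Y_0$. So this operation preserves membership in $P$ and in $Q$. It commutes with $\pi$ and is a right inverse to restriction. ∎

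### Systems of torsors

A *torsor* for a group is a nonempty set on which the group acts simply transitively.

A **system** $M$ consists of a set $X=X_M$, called its *base*, a $G(s,X)$-torsor $M(s)$ for each $s\in[X]^{\le\nu}$, and restriction maps $M(s)\to M(r)$ for $r\subseteq s$. These maps must form an inverse system and satisfy $(t+f)|r=t|r+f|r$.

A *morphism* $h:M\to N$ consists of an injection $e:X_M\to X_N$ and maps $h:M(s)\to N(e[s])$ that commute with restriction and satisfy $h(t+f)=h(t)+e_*f$.

For $Y\subseteq X$, the set of *sections over $Y$* is
$$M(Y)=\lim_{s\in[Y]^{\le\nu}}M(s).$$
By Lemma 4.1(1), it is either empty or a $G(Y,X)$-torsor.

**Definition 4.2.** $\mathcal K$ is the category of systems $M$ such that $|X_M|\ge\mu$ and $M(Y)\neq\emptyset$ for all $Y\in[X_M]^{<\mu}$.

The *standard system* $S_X$ is given by $S_X(s)=G(s,X)$. Injections of bases induce morphisms of standard systems. A system with base $X$ is isomorphic to $S_X$ exactly when it has a section $u$ over $X$. In that case $f\mapsto u_s+f$ is an isomorphism.

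### Systems as structures

A *pattern* is a pair $p=(w,f)$ with $w\subseteq\nu$ and $f\in G(w,\nu)$. There are at most $2^\nu$ patterns.

We regard a system $M$ with base $X$ as a relational structure on the disjoint union of $X$, the set of injections $\bar x:\nu\to X$, and $\bigsqcup_sM(s)$. Its relations are:

- unary predicates for these three parts;
- for each $i<\nu$, the binary relation $\bar x(i)=x$;
- the binary relation "$t'$ is a restriction of $t$";
- for each pattern $p=(w,f)$, the ternary relation $R_p(\bar x,t,t')$, meaning that $t,t'\in M(\bar x[w])$ and $t'=t+\bar x_*f$.

Every morphism is an embedding of structures, because $e_*$ is injective and the actions are simply transitive.

Conversely, every embedding between members of $\mathcal K$ is a morphism. Indeed, $R_{(w,0)}(\bar x,t,t)$ says that $t\in M(\bar x[w])$, and every element of $G(s,X)$ has the form $\bar x_*f$ for a pattern $(w,f)$ with $\bar x[w]=s$.

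Counting germs gives
$$|M|=|X_M|^\nu\qquad(M\in\mathcal K).\tag{1}$$

**Lemma 4.3.** *Up to isomorphism, the members of $\mathcal K$ are the models of a set $T$ of $L_{\infty,\infty}$-sentences. If $\mu$ is inaccessible, we can take $T\subseteq L_{\mu,\mu}$.*

*Proof.* The basic axioms say the following:

- The second part consists of exactly the injective $\nu$-sequences from the first.
- Each element of the third part lies in exactly one $M(s)$, independently of how $s$ is presented as $\bar x[w]$.
- The relations $R_p$ define simply transitive actions.
- The restriction maps are functorial and equivariant.

Identities among the elements $\bar x_*f$ depend only on the patterns and on the equalities between coordinates. So these axioms need quantifier strings of size at most $\nu$ and connectives of size at most $2^\nu$.

For each cardinal $\chi$ with $\nu\le\chi<\mu$, add a sentence saying that the base has more than $\chi$ points, and that any $\chi$ of them carry a section. This sentence quantifies over $\chi^\nu$ variables. If $\mu$ is inaccessible, all these sentences lie in $L_{\mu,\mu}$. ∎

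## 5. The models and their sizes

For $|X|\ge\mu$ and $z\in k[P(X,X)]$, define a system $M^z$ with base $X$ by
$$M^z(s)=\{y\in k[Q(s,X)]:\pi y=z|s\}.$$
By Lemma 4.1(1), for every $Y\subseteq X$,
$$M^z(Y)=\{y\in k[Q(Y,X)]:\pi y=z|Y\}.\tag{2}$$
By Lemma 4.1(2), this set is nonempty whenever $Y\ne X$. So $M^z\in\mathcal K$.

**Proposition 5.1.** *Every $M\in\mathcal K$ is isomorphic, by the identity on its base $X$, to some $M^z$.*

*Proof.* The poset $I=[X]^{<\mu}$ is $\mu$-directed, so its cones generate a $\mu$-complete filter. By (H), Lemma 2.2 applies to $I$.

Choose $u_Y\in M(Y)$ for each $Y\in I$. For $Y\subseteq Z$ in $I$, define $c_{YZ}\in G(Y,X)$ by $u_Z|Y=u_Y+c_{YZ}$. This is a cocycle with values in the spaces $k[Q(Y,X)]$. Hence there are $b_Y\in k[Q(Y,X)]$ with
$$c_{YZ}=b_Y+b_Z|Y.$$

Since $\pi c_{YZ}=0$, the elements $\pi b_Y$ are compatible under restriction. By Lemma 4.1(1), there is $z\in k[P(X,X)]$ with $\pi b_s=z|s$ for all $s\in[X]^{\le\nu}$.

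Map $M(s)$ to $M^z(s)$ by $u_s+f\mapsto b_s+f$. These maps are equivariant bijections. They commute with restriction, because $u_s|r=u_r+c_{rs}$ and $b_s|r=b_r+c_{rs}$. ∎

**Proposition 5.2.** *Let $\lambda\ge\mu$. All members of $\mathcal K$ with base of size $\lambda$ are isomorphic if and only if $\lambda\in C$.*

*Proof.* Let $|X|=\lambda$. If $\lambda\in C$, then $\pi:Q(X,X)\to P(X,X)$ is onto by Lemma 3.1. By (2), every $M^z$ with base $X$ has a section over $X$. By Proposition 5.1, every member of $\mathcal K$ with base $X$ is then isomorphic to $S_X$.

If $\lambda\notin C$, choose $A\in P(X,X)$ with no expansion in $\mathcal B$. The basis vector $A$ is not in the image of $k[Q(X,X)]$. By (2), $M^A$ has no section over its base. So it is not isomorphic to $S_X$. ∎

We also need small submodels. Call $X'\subseteq X$ *$z$-closed* if $|X'|\ge\mu$ and $X'$ is closed under the functions of the finitely many structures in $\operatorname{supp}z$. Then $z|X'\in k[P(X',X')]$, and $M^{z|X'}$ is a substructure of $M^z$ belonging to $\mathcal K$. These substructures increase with $X'$.

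The functions in question are finitary, so every $Y\subseteq X$ lies in a $z$-closed set of size $|Y|+\mu$.

**Proposition 5.3.** *With the substructure relation, $\mathcal K$ is a $\mu$-AEC with Löwenheim–Skolem number at most $2^{<\mu}$.*

*Proof.* Coherence is trivial.

Consider a $\mu$-directed union of members $M_i$ with bases $X_i$, and let $X=\bigcup X_i$. Every subset of $X$ of size less than $\mu$ lies in some $X_i$. Hence every injective $\nu$-sequence from $X$ occurs in the union, and $G(s,X)=\bigcup_i G(s,X_i)$, where $i$ ranges over the indices with $s\subseteq X_i$. So the union is a system. It has a section over each $Y\in[X]^{<\mu}$, because some $M_i$ does.

Finally, let $B\subseteq M^z$. Take a $z$-closed $X'$ of size $|B|+\mu$ containing all points involved in elements of $B$. Then $B\subseteq M^{z|X'}$. By (1), this submodel has size $(|B|+\mu)^\nu\le|B|^{<\mu}+2^{<\mu}$. ∎

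**Proposition 5.4.** *For $\lambda>\mu$, an object $M\in\mathcal K$ has internal size $\lambda$ if and only if $|X_M|=\lambda$.*

*Proof.* Let $X=X_M$ have size $\chi\ge\mu$. It suffices to show that $M$ is $\chi^+$-presentable, and that it is not $\theta$-presentable for any regular $\theta$ with $\mu<\theta\le\chi$.

*Lower bound.* We may assume $M=M^z$. Then $M$ is the $\theta$-directed union of the proper submodels $M^{z|X'}$, where $X'$ is $z$-closed and $|X'|<\theta$. The identity of $M$ factors through none of them.

*Upper bound.* Suppose $M\subseteq N=\bigcup_iN_i$, a $\chi^+$-directed union. Write $W$ and $W_i$ for the bases of $N$ and $N_i$. Since all morphisms are monomorphisms, it is enough to find $j$ with $M\subseteq N_j$.

Choose $i$ with $X\subseteq W_i$. For each $s\in[X]^{\le\nu}$, choose $t_s\in M(s)$ and $t'_s\in N_i(s)$, and write
$$t_s=t'_s+d_s,\qquad d_s\in G(s,W).$$
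For $r\subseteq s$, the elements $t_s|r$ and $t_r$ differ by a member of $G(r,W_i)$, and so do $t'_s|r$ and $t'_r$. Hence $d_r+d_s|r\in k[Q(r,W_i)]$.

Apply Lemma 2.1 to the system $Q(s,W)$ and its subsystem $Q(s,W_i)$. We get $d\in k[Q(X,W)]$ with $d_s+d|s\in k[Q(s,W_i)]$ for all $s$.

The element $d$ involves at most $\chi$ points, so they all lie in some $W_j$ with $j\ge i$. Then every $d_s$ lies in $G(s,W_j)$. Therefore
$$M(s)=t'_s+d_s+G(s,X)\subseteq N_j(s)$$
for all $s$, and $M\subseteq N_j$. ∎

## 6. Completeness, amalgamation and stability

**Proposition 6.1.** *Any two members of $\mathcal K$ are $L_{\infty,\mu}$-equivalent. Every embedding between them is $L_{\infty,\mu}$-elementary.*

*Proof.* A *chart* of $M\in\mathcal K$ is a morphism $S_Y\to M$ with $|Y|<\mu$. It is determined by an injection $e:Y\to X_M$ and a section $u\in M(e[Y])$, the image of zero. Every such pair $(e,u)$ gives a chart.

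If $Y_0\subseteq Y_1\in[X_M]^{<\mu}$, then every section over $Y_0$ extends to $Y_1$. This follows from $M(Y_1)\ne\emptyset$ and Lemma 4.1(3). There are two consequences.

(a) A chart on $S_Y$ extends to $S_{Y'}$ for every $Y'\supseteq Y$ of size less than $\mu$. Extend the injection, using $|X_M|\ge\mu$, and then extend the section.

(b) Every chart extends to one whose range contains a given $B\in[M]^{<\mu}$. First extend it so that its base covers the points of $B$, the ranges of the sequences in $B$, and each $s$ for which $B$ meets $M(s)$. Each $t\in B\cap M(s)$ now has the form $u_s+f_t$. Extend once more to cover the points involved in all the $f_t$.

Now consider the partial isomorphisms $\psi\varphi^{-1}$, where $\varphi:S_Y\to M$ and $\psi:S_Y\to N$ are charts. By (a) and (b), they form a nonempty back-and-forth system for sets of size less than $\mu$. By induction on formulas, they preserve $L_{\infty,\mu}$. This gives the first assertion. If $M\subseteq N$, taking $\psi=\varphi$ gives the second. ∎

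**Lemma 6.2.** *Let $N\in\mathcal K$ and $X_N\subsetneq Z$.*

1. *There is a morphism $N\to S_Z$ that is the inclusion on bases.*
2. *If $M\subseteq N$ is in $\mathcal K$, then every morphism $f:M\to S_Z$ that is the inclusion on bases extends to $N$.*

*Proof.* (1) We may assume $N=M^z$. By Lemma 4.1(2), there is $y\in k[Q(X_N,Z)]$ with $\pi y=z$. Put $h(t)=t+y|s$ for $t\in N(s)$.

(2) By equivariance, $f$ and $h$ differ on $M(s)$ by a constant $d_s\in G(s,Z)$. These constants are compatible under restriction, so they define $d\in G(X_M,Z)$. By Lemma 4.1(3), $d$ extends to some $d'\in G(X_N,Z)$. Then $t\mapsto h(t)+d'|s$ extends $f$. ∎

**Proposition 6.3.** *$\mathcal K$ has joint embedding, amalgamation and no maximal models. There are at most $|M|$ Galois types of elements over any $M\in\mathcal K$.*

*Proof.* By Lemma 6.2(1), every model embeds in all sufficiently large standard models. This gives joint embedding and no maximal models.

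Given $M\subseteq N_1,N_2$, embed $N_1$ in $S_Z$ with $|Z|>|N_1|+|N_2|$. After renaming the base of $N_2$, Lemma 6.2(2) extends the induced map on $M$ to $N_2$. This gives amalgamation.

To count types, fix an embedding $M\to S_{Z_0}$ with $|Z_0|=|X_M|$. Fix $Z_1\supseteq Z_0$ with $|Z_1\setminus Z_0|=\nu$. By Lemma 6.2(2), each Galois type over $M$ is realized in $S_Z$ for some large $Z\supseteq Z_1$.

The realization involves at most $\nu$ points. So a permutation of $Z$ fixing $Z_0$ pointwise moves it into $S_{Z_1}$. The induced automorphism of $S_Z$ fixes $S_{Z_0}$ pointwise. Hence all Galois types over $M$ are realized in $S_{Z_1}$, which has size $|X_M|^\nu=|M|$. ∎

### Proof of Theorem A

Choose an infinite $\nu<\kappa$ with the parameter in $H(\nu^+)$, and carry out the construction with $\mu=\kappa$.

By Lemma 4.3 and Proposition 6.1, $T$ is a complete $L_{\kappa,\kappa}$-theory, and $\mathcal K$ is its category of models and elementary embeddings.

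Clause (1) follows from Propositions 5.3 and 6.3. Clause (2) follows from Propositions 5.2 and 5.4. If $\lambda$ is $\kappa$-good, then $|X|^\nu=\lambda$ exactly when $|X|=\lambda$. So clause (3) follows from equation (1) and Proposition 5.2. ∎

## 7. Proof of Theorem B

**(3)⇒(1).** Choose $\nu$ with the parameter in $H(\nu^+)$. Choose a regular $\mu>\nu$ above a strongly compact cardinal. Apply Propositions 5.2–5.4, and recall that every $\mu$-AEC is an accessible category [BGLRV, §4].

**(1)⇒(2).** Let the category be $\mu$-accessible, and let $\mathcal D$ be a skeleton of its $\mu$-presentable objects. We use the standard representation theorem [MP, §2.1; AR, Chapter 2]: the category is equivalent to the full subcategory of $\mathbf{Set}^{\mathcal D^{op}}$ consisting of the $\mu$-flat functors. These are the functors whose category of elements is $\mu$-filtered. They are closed under $\mu$-directed colimits.

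Regard a functor $F$ as a structure on the disjoint union of its values. Being a $\mu$-flat functor is then expressed by an $L_{\infty,\mu}$-sentence. It suffices to show that, for almost all $\lambda$, a flat $F$ has internal size $\lambda$ exactly when $|F|=\lambda$.

Put $\rho=(\mu+|\operatorname{Mor}\mathcal D|)^{<\mu}$. By closing under cocones $\mu$ times, any subset $B$ of a flat functor can be enlarged to a flat subfunctor of size at most $(|B|+\rho)^{<\mu}$. For regular $\theta>\rho$ we have two facts:

- If $|F|<\theta$, then $F$ is $\theta$-presentable, since it is so as a presheaf.
- If $\chi^{<\mu}<\theta$ for all $\chi<\theta$, the converse holds. Indeed, $F$ is then a $\theta$-directed union of flat subfunctors of size less than $\theta$.

Let $\lambda$ be $\rho^+$-good. Taking $\theta=\lambda^+$ shows that $F$ is $\lambda^+$-presentable exactly when $|F|\le\lambda$.

If $|F|<\lambda$, then $F$ is $\theta$-presentable for $\theta=(|F|+\rho)^+\le\lambda$. Conversely, suppose $F$ is $\theta$-presentable for some regular $\theta\le\lambda$. Replace $\theta$ by $\lambda$ if $\lambda$ is regular, and by $((\theta+\rho)^{<\mu})^+<\lambda$ otherwise. The second fact then gives $|F|<\lambda$. So $F$ has internal size $\lambda$ exactly when $|F|=\lambda$.

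**(2)⇒(3).** Choose an uncountable regular $\mu$ such that the sentence $\psi$ and its vocabulary lie in $H(\mu)$. If the models of $\psi$ are bounded in size, use the empty spectrum.

Otherwise, by the downward Löwenheim–Skolem theorem, $\psi$ has a model of every $\mu$-good cardinality $\lambda$. For such $\lambda$, the set ${}^{<\mu}\lambda$ and all structures on $\lambda$ in this vocabulary belong to $H(\lambda^+)$.

The statement $w={}^{<\mu}\lambda$ is $\Pi_1$. Given this $w$, the statement "$M$ is not a model of $\psi$ with universe $\lambda$" is $\Sigma_1$. Indeed, the satisfaction relation for subformulas of $\psi$ belongs to $H(\lambda^+)$ and is determined by bounded recursion clauses.

So categoricity in power $\lambda$ is expressed over $H(\lambda^+)$ by
$$\forall w,M,N\ \big(w\ne{}^{<\mu}\lambda\ \vee\ M\not\models\psi\ \vee\ N\not\models\psi\ \vee\ \exists f\,(f:M\cong N)\big).$$
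This is $\Pi_2$, with $\mu$, $\psi$ and the vocabulary as parameter. ∎

## 8. Proof of Theorem C

This section is in ZFC.

**Lemma 8.1.** *Let $\mathcal L$ be a class of finitary relational structures, closed under isomorphism and $\aleph_1$-directed unions, with embeddings as morphisms. Let $M\in\mathcal L$.*

1. *$M$ is $(|M|+\aleph_0)^+$-presentable.*
2. *Let $\theta$ be regular and uncountable. Suppose $Z\subseteq M$ has size $\theta$, and every substructure of $M$ containing $M\setminus Z$ is in $\mathcal L$. Then $M$ is not $\theta$-presentable.*

*Proof.* The relevant colimits are unions, which gives (1). For (2), enumerate $Z$ in order type $\theta$ and add its initial segments to $M\setminus Z$. This writes $M$ as the union of a $\theta$-chain of proper submodels. ∎

**Part (1).** Call a graph *saturated* if, for all disjoint countable sets $A,B$ of vertices, some vertex outside $A\cup B$ is adjacent to everything in $A$ and nothing in $B$. These are the $\aleph_1$-saturated random graphs.

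The class is closed under $\aleph_1$-directed unions. Closing under witnesses $\omega_1$ times gives the Löwenheim–Skolem axiom. Adding witnesses $\omega_1$ times shows that every infinite graph of size $\chi$ embeds in a saturated graph of size $\chi^{\aleph_0}$. So the saturated graphs form a large $\aleph_1$-AEC.

*A saturated graph $M$ with $|M|>2^{\aleph_1}$ has internal size $|M|$.* Let $\theta$ be regular with $2^{\aleph_1}<\theta\le|M|$. Fix $W\subseteq M$ of size $\aleph_1$. By the pigeonhole principle, there is $Z\subseteq M\setminus W$ of size $\theta$ whose vertices all have the same neighbours in $W$.

Given disjoint countable $A,B\subseteq M$, pick $w\in W\setminus(A\cup B)$. Add $w$ to $B$ if it is adjacent to the vertices of $Z$, and to $A$ otherwise. A witness for the enlarged pair lies outside $Z$. So every induced subgraph containing $M\setminus Z$ is saturated, and Lemma 8.1 applies.

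*No saturated graph has cardinality an uncountable strong limit $\lambda$ of cofinality $\omega$.* This is a standard argument; compare [Sh1]. Suppose $M=\bigcup_nM_n$ with $|M|=\lambda$ and $|M_n|<\lambda$. Since $2^{|M_n|}<\lambda$, we can choose vertices $a_n,b_n$, all distinct, such that $a_n$ and $b_n$ have the same neighbours in $M_n$. No vertex is adjacent to every $a_n$ and to no $b_n$.

Such a $\lambda$ exceeds $2^{\aleph_1}$. The two claims and Lemma 8.1(1) therefore show that no object has internal size $\lambda$.

**Part (2).** Take the graphs that are either saturated or edgeless. In a directed system of these, either all members are edgeless or cofinally many are saturated. So they again form an $\aleph_1$-AEC.

Graphs can be amalgamated, unions of chains of graphs are graphs, and every graph embeds in arbitrarily large saturated graphs. This gives the four structural properties.

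By Lemma 8.1 and the argument above, every member of cardinality $\lambda>2^{\aleph_1}$ has internal size $\lambda$ in this category. If $\lambda$ is a strong limit of cofinality $\omega$, the edgeless graph is the only such member. If $\lambda=\lambda^{\aleph_0}$, there is also a saturated one. (The idea of turning gaps into categoricity by adjoining pure sets is from [BR] and [BGLRV, §6].)

**Part (3).** Consider infinite structures $(M,R)$, with $R$ ternary, such that:

- each $R(x,\cdot,\cdot)$ is the graph of a partial function;
- every countable partial function $p$ from $M$ to $M$ is contained in some $R(x,\cdot,\cdot)$.

Call such an $x$ a *witness* for $p$. As before, these structures form an $\aleph_1$-AEC. If $\lambda=\lambda^{\aleph_0}$ is infinite, listing the countable partial functions on $\lambda$ gives a member of cardinality $\lambda$.

Let $M$ be a member of cardinality $\lambda$. Distinct functions with the same countably infinite domain have distinct witnesses, so $\lambda=\lambda^{\aleph_0}$. Each $p$ has $\lambda$ pairwise incompatible extensions, and hence $\lambda$ witnesses.

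By a recursion of length $\lambda$, choose two witnesses $x_p,z_p$ for each $p$, all distinct. Deleting any set of the $z_p$ leaves a member of the class. By Lemma 8.1, $M$ has internal size $\lambda$. ∎

## 9. Remarks on the hypotheses

**SCH cannot simply be dropped from [LRV2].** It is shown there that, if SCH holds eventually, every large accessible category has objects of all sufficiently large regular internal sizes. Whether this holds in ZFC was left open. Foreman and Woodin [FW] obtained from large cardinals a model in which GCH fails everywhere. In that model $(\chi^+)^{\aleph_0}=2^\chi>\chi^+$ for every strong limit $\chi$ of cofinality $\omega$. So the category of Theorem C(3) omits a proper class of regular internal sizes.

**The large cardinal.** The construction uses (H) only in Proposition 5.1. Theorem B therefore needs only an $\omega_1$-strongly compact cardinal, and its implications (1)⇒(2)⇒(3) hold in ZFC. The ZFC counterexample of Theorem C(2) relies on cardinals of countable cofinality. We do not know whether ZFC alone gives a failure at $\mu$-good cardinals for all $\mu$, as in the Corollary.

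## References

[AR] J. Adámek, J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.

[BGLRV] W. Boney, R. Grossberg, M. Lieberman, J. Rosický, S. Vasey, *μ-Abstract elementary classes and other generalizations*, J. Pure Appl. Algebra 220 (2016).

[BL] J. Bergfalk, C. Lambie-Hanson, *The cohomology of the ordinals I: basic theory and consistency results*, preprint, 2019.

[BR] T. Beke, J. Rosický, *Abstract elementary classes and accessible categories*, Ann. Pure Appl. Logic 163 (2012).

[E] C. Espíndola, *A proof of Shelah's eventual categoricity conjecture and an extension to accessible categories with directed colimits*, arXiv:1906.09169.

[FW] M. Foreman, W. H. Woodin, *The generalized continuum hypothesis can fail everywhere*, Ann. of Math. 133 (1991).

[HS] B. Hart, S. Shelah, *Categoricity over P for first order T or categoricity for $\varphi\in L_{\omega_1\omega}$ can stop at $\aleph_k$ while holding for $\aleph_0,\dots,\aleph_{k-1}$*, Israel J. Math. 70 (1990).

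[LRV1] M. Lieberman, J. Rosický, S. Vasey, *Internal sizes in μ-abstract elementary classes*, arXiv:1708.06782.

[LRV2] M. Lieberman, J. Rosický, S. Vasey, *Sizes and filtrations in accessible categories*, arXiv:1902.06777.

[MP] M. Makkai, R. Paré, *Accessible Categories: The Foundations of Categorical Model Theory*, Contemp. Math. 104, 1989.

[MS] M. Makkai, S. Shelah, *Categoricity of theories in $L_{\kappa\omega}$, with $\kappa$ a compact cardinal*, Ann. Pure Appl. Logic 47 (1990).

[O] OpenAI, *Eventual categoricity for abstract elementary classes*, preprint, September 2026, github.com/openai/math.

[Sh1] S. Shelah, *Simple unstable theories*, Ann. Math. Logic 19 (1980).

[Sh2] S. Shelah, *Model theory for a compact cardinal*, arXiv:1303.5247.

[SV] S. Shelah, S. Vasey, *Categoricity and multidimensional diagrams*, J. Eur. Math. Soc. 26 (2024).
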